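# Decidability and Complexity of the Knotted Extensions of the Full Lambek Calculus

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify both decision problems for every extension of the full Lambek calculus **FL** by a knotted axiom $x^n\le x^m$ and, more generally, by a non-trivial inequality $x^n\le x^{m_1}\vee\dots\vee x^{m_r}$. Provability is PSPACE-complete when no exponent on the right exceeds $1$, and is undecidable otherwise. Deducibility is complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$ for integrality, $x^2\le x$ and $x^3\le x$, and is undecidable in every other case.

The decidability result rests on a new well-quasi-order theorem for words. The undecidability of provability holds for every proper extension of **FL** by hereditarily square equations. As a by-product, provability with exchange or weak exchange is Ackermann-complete for every knotted axiom with $m\ge2$.

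## Introduction

In classical and intuitionistic reasoning an assumption can be copied, discarded or moved. The full Lambek calculus **FL** withholds all three permissions. A knotted axiom $x^n\le x^m$ returns a measured part of the first two, by allowing $n$ copies of a resource to be traded for $m$ copies. Since Hori, Ono and Schellinx [HOS94] introduced these axioms, a basic question has been which of the resulting logics are decidable, and at what cost.

There are two problems to consider. *Provability* asks whether a formula is a theorem. *Deducibility* asks whether it follows from a finite set of assumptions. They correspond to the equational and the quasiequational theory of a variety of residuated lattices.

### The logics and what was known

With exchange, all knotted logics are decidable [vA05]. Extending Urquhart's theorem on contraction [Urq99], Galatos, Greati, Ramanayake and St. John [GGRS25] proved that deducibility is Ackermann-complete in the non-integral cases, even under weak forms of exchange. Bounds for hypersequent extensions with exchange have since been improved in [BGR26].

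Without exchange, the following was known.

- For $m\ge2$, deducibility is undecidable [Hor15]. Provability is undecidable when $n<m$ [CH16].
- For $m\le1$, provability is PSPACE-complete [HT11].
- For integrality, deducibility is $\mathbf F_{\omega^\omega}$-complete [GR24]. For $x^2\le x$ it is decidable [Hor17].

The concluding chapter and table of [GGRS25] record the remaining cases as open. They include provability for $n>m\ge2$, deducibility for $x^n\le x$ with $n\ge3$ and for $x^2\le x\vee1$, and the complexity of $x^2\le x$. We settle all of these.

**Main Theorem.** *Let $\varepsilon$ be $x^n\le x^{m_1}\vee\dots\vee x^{m_r}$, where $n,r\ge1$ and $n,m_1,\dots,m_r$ are distinct.*

1. *Provability in $\mathbf{FL}+\varepsilon$ is PSPACE-complete if all $m_i\le1$, and undecidable otherwise.*
2. *Deducibility in $\mathbf{FL}+\varepsilon$ is $\mathbf F_{\omega^\omega}$-complete if $\varepsilon$ is $x^n\le1$, $x^2\le x$ or $x^3\le x$, and undecidable otherwise.*

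### Methods for the upper and lower bounds

For $x^3\le x$ we prove that every finitely generated submonoid is dually well-quasi-ordered. This extends Higman's lemma on words, which is the integral case, and Horčík's theorem for $x^2\le x$ [Hor17]. The proof uses an argument of Green and Rees [GR52] and Simon's factorization forests [Sim90]; see [Kun05] for other well-quasi-orders governed by finite semigroups. The main new step is an absorption property with a primitive recursive bound (Proposition 2.7).

For $x^n\le x$ with $n\ge4$ we run a Turing machine over a background of paperfolding type, related to Dean's square-free word [Dea65]. Every non-trivial use of the structural rule damages the background permanently in one of its premises.

For provability we use square-free languages as countermodels, an idea of [Hor15]. We also use joins to launch tests, an idea of [LMSS92] that was applied to string rewriting in [CH16]. The reduction in [CH16] copies assumptions by knotted contraction. We show how to reuse assumptions without it.

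### Overview of the sections

Sections 2 and 3 contain the well-quasi-order theorem and the upper bound. Section 4 introduces the machines. Sections 5 and 6 use them for deducibility and for provability. Section 7 assembles the classification.

## 1. Preliminaries

### 1.1. Residuated lattices and simple equations

A *residuated lattice* is a lattice with a monoid operation and two divisions such that $ab\le c\iff b\le a\backslash c\iff a\le c/b$. Their variety is $\mathsf{RL}$. In an axiomatic extension of **FL**, we have $\Gamma\vdash\varphi$ iff, throughout the corresponding variety, $1\le\gamma$ for all $\gamma\in\Gamma$ implies $1\le\varphi$ [GJKO07]. Our axioms do not mention the constant $0$, so we treat it as a variable.

A *simple equation* has the form $x_1\cdots x_n\le t_1\vee\dots\vee t_r$, where the $x_i$ are distinct and the joinands $t_j$ are words in them. It is *non-integral* if every $x_i$ occurs in some joinand.

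The inequality $x^n\le\bigvee_i x^{m_i}$ is equivalent to its *linearization*, the simple equation whose joinands are all words of the lengths $m_i$. To see this, substitute $x_1\vee\dots\vee x_n$ for $x$. In particular, $x^n\le x$ is equivalent to $x_1\cdots x_n\le x_1\vee\dots\vee x_n$.

### 1.2. Closed languages and their algebras

An *instance* of a simple equation in $\Sigma^*$ has a *conclusion* $uw_1\cdots w_nv$ and *premises* $u\,t_j(w_1,\dots,w_n)\,v$. Given a set $R$ of simple equations, a language is *closed* if it contains the conclusion of each instance whose premises it contains.

Complements of closed languages are called *open*. Thus an open language containing a conclusion contains one of its premises. Unions of open languages are open, and $\Delta^*$ is open for each $\Delta\subseteq\Sigma$. We write $\epsilon$ for the empty word.

The next lemma is the residuated frame construction of [GJ13].

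**Lemma 1.1.** *Let $\mathcal K$ be a family of closed languages. The intersections of sets $\{w:uwv\in K\}$, for $K\in\mathcal K$ and $u,v\in\Sigma^*$, form a complete algebra $\mathbf W(\mathcal K)$ in $\mathsf{RL}+R$, ordered by inclusion. Interpret each letter as the least element containing it. Then every word denotes the least element containing it. Hence $w\le w_1\vee\dots\vee w_k$ holds iff*
$$uw_1v,\dots,uw_kv\in K\ \Longrightarrow\ uwv\in K\qquad\text{for all }u,v\text{ and all }K\in\mathcal K.$$
*For $k=0$ this condition says that $w$ denotes the least element.*

### 1.3. Deductions and fast-growing complexity

A simple equation corresponds to a structural sequent rule whose antecedents are the conclusions and premises above. We use two known results.

**Lemma 1.2** ([GGRS25, §5.1]). *In an extension of **FL** by simple rules, and possibly right weakening, $\Gamma\vdash\varphi$ iff $\Rightarrow\varphi$ has a cut-free proof using the extra rules "from $u\gamma v\Rightarrow c$ infer $uv\Rightarrow c$" for $\gamma\in\Gamma$. Only subformulas of $\Gamma\cup\{\varphi\}$ occur in such a proof.*

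**Lemma 1.3** (the length theorem of [Sch14], with [Sch16, §4]). *Suppose that a decision procedure works in rounds, each taking time bounded by a fixed primitive recursive function of the size of the current data. Suppose that the data carry an ordinal below $\omega^{\omega^\omega}$ that decreases in every round, and that the integers in its Cantor normal form are at most the size of the data. Then the problem is in $\mathbf F_{\omega^\omega}$.*

## 2. Absorption in the presence of $x^3\le x$

Fix a finite alphabet $\Sigma$. In this section and the next, words are compared in the free algebra over $\Sigma$ of $\mathsf{RL}+(x^3\le x)$. Thus, for all words,
$$u\,abc\,v\ \le\ uav\vee ubv\vee ucv. \tag{1}$$
We describe a use of (1) by its four *cuts*, the boundaries of $a,b,c$. The three joinands are its *outcomes*.

A number is called *bounded* if it is at most a fixed primitive recursive function of $|\Sigma|$ and of the numbers and word lengths given in the statement concerned.

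### 2.1. Cubing factors

Write $uyv\to uy^3v$, and let $\equiv$ be the equivalence relation generated by $\to$. Note that $w\to w'$ implies $w'\le w$.

**Lemma 2.1.** *If $w\equiv w'$ by a chain of $d$ steps, then $w\to^*w''$ and $w'\to^*w''$ for some $w''$, in a bounded number of steps.*

*Proof.* A *marking* of a word $v$ is a set of pairwise disjoint occurrences of factors. Let $v^\sharp$ result from cubing all of them. Suppose that $v\to v'$ by cubing $y$. We mark $v'$, with at most three times as many marks, so that $v^\sharp\to^*v'^\sharp$ in at most three steps.

If $y$ lies inside a marked factor, we keep the enlarged factor marked and cube $y$ in each of its three copies in $v^\sharp$.

Otherwise write $y=cmb$, where $c$ and $b$ are the possibly empty parts of marked factors that protrude from $y$ on the left and on the right. In $v'$, keep these two factors marked at the two ends of $y^3$, copy the marks of $m$ to its three copies, and keep all marks outside $y$. Then $v'^\sharp$ arises from $v^\sharp$ by cubing $cm^\sharp b$.

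Consequently, if $v\to v_1$, and $v\to^*v_2$ in $k$ steps, then $v_1\to^*v_2^\sharp$ in at most $3k$ steps and $v_2\to^*v_2^\sharp$ in at most $3^k$ steps. Induction on $d$ finishes the proof. ∎

The following is an effective form of the Green–Rees theorem [GR52] for $y^3=y$.

**Lemma 2.2.** *One can construct in bounded time a complete deterministic automaton $\mathcal A$ over $\Sigma$ such that any two words leading from the initial state to the same state are $\equiv$-equivalent, by a chain of bounded length.*

*Proof.* If $x=uav$ with $a$ a letter, then $x\to xavav$. Iterating, if all letters of $y$ occur in $x$, then $x\to^*xyz$ for some $z$, in $|y|$ steps. Symmetrically, $x\to^*z'yx$.

Suppose that all letters of $b$ and $c$ occur in $x$. In $\Sigma^*/{\equiv}$, the elements $x$, $xbx$ and $xcx$ then lie in the $\mathcal H$-class of the idempotent $x^2$. This class is a group satisfying $y^3=y$, so it is abelian of exponent at most two. Hence
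$$xbxcxbx\equiv(xbx)\,x\,(xcx)\,x\,(xbx)\equiv xcx. \tag{2}$$
This is a substitution instance of one fixed equational derivation from four of the equivalences above. So the chain has bounded length.

Call nonempty words $0$-words, and call $xbx$ an $(i+1)$-word if $x$ is an $i$-word. These are Zimin's patterns [Zim82]. Put $\ell_0=1$ and $\ell_{i+1}=\ell_i(|\Sigma|^{\ell_i}+1)$. By the pigeonhole principle, every word of length $\ell_i$ contains an $i$-word.

A $2|\Sigma|$-word has nested prefixes of levels $0,2,\dots,2|\Sigma|$, and two consecutive ones have the same letters. So every word of length $\ell=\ell_{2|\Sigma|}$ can be shortened by (2). Take as states the words of length less than $\ell$, with $\epsilon$ initial. The letter $a$ leads from $u$ to $ua$, shortened by (2) if its length is $\ell$. ∎

Cubing preserves the parity of an exponent. The next lemma uses joins to change it.

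**Lemma 2.3.** *If $z\equiv z^2$ by a chain of $d$ steps, there is a bounded $n_0$ such that $z^n\le z^m$ whenever $m\ge1$ and $n\ge m+n_0$.*

*Proof.* Lemma 2.1 gives $z=\theta_0\to\dots\to\theta_k$ with $\theta_k\le z^2$. If $\theta_j=uyv$ and $\theta_{j+1}=uy^3v$, then (1) yields
$$\theta_j^3=uy\,(vu)(y)(vu)\,yv\le\theta_j^2\vee\theta_{j+1}\le z^2\vee\theta_{j+1}.$$
We show by induction that $a_j:=z^{3^j}\le\theta_j\vee z^2$. Both $a_j$ and $\theta_j$ are below $z$. Applying the induction hypothesis to the three factors of $a_j^3$ one at a time gives
$$a_{j+1}\le\theta_j^3\vee z^4\le\theta_{j+1}\vee z^2.$$
Hence $z^{3^k}\le z^2$. Together with $z^{t+2}\le z^t$ for $t\ge1$, this proves the lemma with $n_0=3^k$. ∎

### 2.2. Removing loops

Let $s$ be the number of states of $\mathcal A$. Let $\eta(w)$ list the transition relations of $w$ in all nondeterministic automata over $\Sigma$ with $2s$ states. Then $\eta$ is a homomorphism onto a monoid $H$ of bounded size.

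Fix an idempotent $e\in\eta(\Sigma^+)$ and put $E=\eta^{-1}(e)$, so that $EE\subseteq E$. All words of $E$ lead from the initial state of $\mathcal A$ to the same state $q$, and they label loops at $q$. These loops all use the same set of edges, since two copies of $\mathcal A$ suffice to detect the use of an edge. Let $G$ be the graph formed by those edges. We identify a path with its label when its first state is clear.

By Lemma 2.2, Lemma 2.3 applies, with a bounded $n_0$, to every word that leads from the initial state to $q$ and labels a loop at $q$.

For $x\in E$, let $x_{\le i}$ be the prefix of length $i$ and $x_{>i}$ the remaining suffix. The *state of position $i$* is the state reached from $q$ by $x_{\le i}$. For positions $i,j$ with the same state, put $x_{ij}=x_{\le i}\,x_{>j}$. This is a loop at $q$, and $x_{ii}=x$.

**Lemma 2.4.** *For every $M\ge1$ there is a bounded $N$ such that $x^nx_{ij}x^{n'}\le x^M$ for all $n,n'\ge N$.*

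*Proof.* An *$N$-padding* of a list $\langle u_1,\dots,u_k\rangle$ of words is a word $x^{n_0}u_1x^{n_1}\cdots u_kx^{n_k}$ with all $n_t\ge N$. For lists, write $\alpha\lesssim\beta_1\vee\dots\vee\beta_l$ if for each $M$ there is a bounded $N$ such that every $N$-padding of $\alpha$ is below a finite join of $M$-paddings of the $\beta_t$. Such inequalities can be composed, and can be applied inside longer lists, a bounded number of times. Entries equal to $x$ can be inserted and deleted.

Placing the cuts of (1) at the four junctions gives
$$\langle x_{i_0j_0},x_{i_1j_1},x_{i_2j_2},x_{i_3j_3}\rangle\lesssim\langle x_{i_0j_0},x_{i_1j_3}\rangle\vee\langle x_{i_0j_1},x_{i_2j_3}\rangle\vee\langle x_{i_0j_2},x_{i_3j_3}\rangle .$$
Put $b=x_{ij}$ and $c=x_{ji}$. The choices of subscripts $(jj,ij,ij,ii)$, $(jj,ij,jj,ii)$ and $(ii,jj,jj,ii)$ give
$$\langle b,b\rangle\lesssim\langle\,\rangle,\qquad\langle b\rangle\lesssim\langle\,\rangle\vee\langle c\rangle,\qquad\langle\,\rangle\lesssim\langle c\rangle\vee\langle b,c\rangle\vee\langle b\rangle. \tag{3}$$
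The same holds with $b$ and $c$ interchanged.

Fix $M$. By the first inequality of (3) and Lemma 2.3, there is a bounded $L\ge1$ such that $z=x^Lbx^L$ satisfies $z^2\le x^M$. By Lemma 2.3 for $z$, there is a bounded $k_0$ with $z^k\le z^2$ for all $k\ge k_0$. By Lemma 2.3 for $x$, there is a bounded $M'$ such that every $M'$-padding of a list of $k$ copies of $b$ is below $z^k$. So these paddings are below $x^M$ whenever $k\ge k_0$. Enlarge $k_0$ and $M'$ so that this also holds for $c$.

Now apply the third inequality of (3) to $\langle b\rangle$ a total of $2k_0$ times. Each resulting list has at least $k_0$ entries $b$ or at least $k_0$ entries $c$. By the second inequality, each entry of the other kind can be deleted or converted to this kind. Thus $\langle b\rangle$ is $\lesssim$-below a join of constant lists of length at least $k_0$. Their $M'$-paddings are below $x^M$. ∎

**Lemma 2.5.** *Let $x=yty'$ with $y,t,y'\in E$, and let $\rho$ be a loop at $q$ in $G$. For every $M\ge1$ there is a bounded $N$ such that $y\rho x^n\le x^M$ and $x^n\rho y'\le x^M$ for all $n\ge N$.*

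*Proof.* We prove the first inequality; the second is its mirror image. Let $\pi$ be a path from $q$ in $G$, and let $i\le|y|$ be a position whose state is the end of $\pi$. Let $A(\pi,i)$ be the assertion that for each $M$ there is a bounded $N$ with $y\pi x_{>i}x^n\le x^M$ for all $n\ge N$. Lemma 2.3 gives $A(\epsilon,|y|)$.

First, $A(\pi,j)$ implies $A(\pi,i)$. For large $n$, cut the word $y\pi x_{>i}x^n$ as
$$x_{\le i}\ \big|\ y_{>i}\,\pi\ \big|\ x_{>i}x^{n_1}x_{\le i}\ \big|\ x_{>i}x^{n_2}x_{\le j}\ \big|\ x_{>j}x^{n_3},$$
with $n_1,n_2,n_3$ large. The outcomes are $y\pi x_{>j}x^{n_3}$, $x^{n_1+1}x_{ij}x^{n_3}$ and $x^{n_2+n_3+2}$. They are below $x^M$ by $A(\pi,j)$, Lemma 2.4 and Lemma 2.3, respectively.

Second, let $a$ be an edge of $G$ extending $\pi$. The loop $y$ traverses $a$, say from position $j-1$ to position $j$. Then $A(\pi,j-1)$ and $A(\pi a,j)$ concern the same words.

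After at most $2|\rho|+1$ such steps we obtain $A(\rho,0)$. Bounded iteration preserves primitive recursiveness, so the final $N$ is bounded. ∎

### 2.3. Producing a prescribed factor

**Lemma 2.6.** *For each $f\in E$ there is a bounded $N$ such that every word in $E^N$ is below a finite join of words $\rho f\rho'$, where $\rho,\rho'$ are loops at $q$ in $G$ of length less than $3s$.*

*Proof.* A path of length at least $3s$ visits some state four times and can be shortened by (1). So we may ignore the restriction on lengths.

Let $T$ be the set of loops at $q$ in $G$ that are below no such join. No member of $T$ has the loop $f$ as a subpath. If a member of $T$ is cut at four visits to one state, then some outcome is in $T$.

Let $\ell=\max(|f|,3|H|)$, let $P$ be the set of paths in $G$ of length at most $2\ell$, and let $N=|P|\cdot10^{|P|}$. Suppose that $z_1\cdots z_N\in T$ with all $z_i\in E$. If $|z_i|\ge3|H|$, then four prefixes of $z_i$ have the same $\eta$-value. Cutting there replaces $z_i$ by a shorter member of $E$. So we may assume that all $|z_i|\le\ell$. Some $z$ then occurs at least $10^{|P|}$ times among the $z_i$.

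Call $X\subseteq P$ *rich* if some member of $T$ is a concatenation of $10^{|P|-|X|}$ pieces, each containing every member of $X$ as a subpath. The set $\{z\}$ is rich. Choose a maximal rich $X$ containing $z$. It is closed under subpaths, and $f\notin X$.

*Claim.* Let $p,p'\in X$ end at the state where $r,r'\in X$ begin, and let all four have length at most $\ell$. If $pr\in X$, then $pr'\in X$ or $p'r\in X$.

To prove this, arrange the pieces in groups of five. In each group leave the first piece alone. Cut after $p'$ in the second piece, between $p$ and $r$ in the third and the fourth, and before $r'$ in the fifth. Every outcome contains $pr'$ or $p'r$. Treat the groups in turn, always choosing an outcome in $T$. At least half of the groups then contain the same one of these two paths. Adding that path to $X$ gives a rich set, and maximality proves the claim.

Call a prefix $p$ of the loop $z$ *free* if $pr\in X$ for every $r\in X$ of length at most $\ell$ that begins where $p$ ends. Write $p\sim p'$ if two prefixes end at the same state and are both free or both not free. Then
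$$p\sim p',\quad |r|\le\ell,\quad pr\in X\quad\Longrightarrow\quad p'r\in X. \tag{4}$$
For free prefixes this holds because $r\in X$. Otherwise apply the claim with an $r'$ witnessing that $p$ is not free.

Form a nondeterministic automaton on the at most $2s$ classes of $\sim$, with a transition $[p]\xrightarrow{a}[pa]$ for each prefix $pa$ of $z$. It has a run on $z$ starting from $[\epsilon]$. Since $\eta(f)=\eta(z)$, it also has such a run on $f=a_1\cdots a_k$. This run projects onto the loop $f$ in $G$.

So there are prefixes $p_ta_t$ of $z$ with $p_ta_t\sim p_{t+1}$. By (4) and downward induction on $t$, we get $p_ta_t\cdots a_k\in X$. For $t=1$ this gives $f\in X$, a contradiction. ∎

**Proposition 2.7** (Absorption). *For $y,t,y'\in E$ there is a bounded $N$ such that $ywy'\le yty'$ for all $w\in E^N$.*

*Proof.* Put $x=yty'$. By Lemma 2.3 choose $M$ with $x^{2M}\le x$. By Lemma 2.5 choose $n\ge1$ such that $y\rho x^n\le x^M$ and $x^n\rho y'\le x^M$ for all loops $\rho$ at $q$ in $G$ of length less than $3s$. Apply Lemma 2.6 to $f=x^{2n}$. For $w\in E^N$, the word $ywy'$ is below a join of words $y\rho x^{2n}\rho'y'$. Each of these is below $x^{2M}\le x$. ∎

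Since $E^{N+1}\subseteq E^N$, every larger $N$ works as well.

## 3. Finite embeddability and upper bounds

### 3.1. A well-quasi-order on words

A *factorization tree* is an ordered tree whose leaves are letters. The *value* of a node is the $\eta$-value of the word below it. Each inner node must have either two children, or at least three children with one and the same idempotent value. By Simon's theorem [Sim90], every nonempty word has such a tree of height at most $h=9|H|$. We consider only trees of at most this height.

A *pattern* is an ordered tree of height at most $h$ whose leaves are letters or *holes*. A hole is labelled by an idempotent and is the middle one of exactly three children. A factorization tree *matches* a pattern if it is obtained by filling each hole with a nonempty list of trees having the label of that hole as their value.

A pattern is *primitive* if each inner node has two children or has a hole among its children. There are boundedly many primitive patterns, and every factorization tree matches one of no greater height.

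For a pattern $\pi$, let $\pi[N]$ be the regular language obtained by reading its leaves in order and replacing each hole labelled $e$ by $\eta^{-1}(e)^N$. An *$N$-refinement* of $\pi$ is a pattern obtained by replacing one hole with a nonempty list of fewer than $N$ primitive patterns.

**Lemma 3.1.** *Suppose that a factorization tree of $w$ matches $\pi$. For all $N$ exceeding a number bounded in terms of $|\Sigma|$ and $|w|$:*

1. *every word in $\pi[N]$ is below $w$;*
2. *every tree matching $\pi$ has its word in $\pi[N]$ or matches an $N$-refinement of $\pi$.*

*Proof.* For (1), use induction on $\pi$. At a node with a hole, apply the induction hypothesis to the first and last children and then use Proposition 2.7. At other nodes use monotonicity of multiplication. For (2), either all holes are filled with at least $N$ trees, or some hole is filled with fewer. ∎

Let the *rank* of a pattern be the natural sum of the ordinals $\omega^{h-d}$, one for each hole, where $d$ is the depth of the hole. A refinement replaces a hole by deeper holes, so it has smaller rank. For a finite set $\Pi$ of patterns, let $o(\Pi)<\omega^{\omega^h}$ be the natural sum of the ordinals $\omega^{\mathrm{rank}(\pi)}$ for $\pi\in\Pi$. Replacing a pattern by all its $N$-refinements decreases $o(\Pi)$.

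**Theorem 3.2.** *Every infinite sequence $w_0,w_1,\dots$ in $\Sigma^*$ has indices $i<j$ with $w_j\le w_i$.*

*Proof.* Suppose not. We may assume that all the words are nonempty. Start with the set $\Pi$ of primitive patterns and process the words in order. We maintain the invariant that every tree matches a member of $\Pi$ or has its word below a word already processed.

A tree of the next word must then match some $\pi\in\Pi$. Replace $\pi$ by its $N$-refinements, with $N$ as in Lemma 3.1. This preserves the invariant and decreases $o(\Pi)$, which cannot happen infinitely often. ∎

### 3.2. The decision procedure

**Theorem 3.3.** *Let $R$ be a finite set of simple equations. The variety $\mathsf{RL}+(x^3\le x)+R$ has the finite embeddability property, and deducibility in the corresponding logic is in $\mathbf F_{\omega^\omega}$.*

*Proof.* The first claim follows from Theorem 3.2 by the standard argument [BvA02, GJ13]. Let $B$ be a finite subset of an algebra $\mathbf A$ in the variety, and let $M$ be the submonoid it generates. By [GJ13], the intersections of the sets
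$$\{w\in M:uwv\le b\},\qquad u,v\in M,\ b\in B,$$
form a residuated lattice. It satisfies the simple equations of $\mathbf A$, and the partial algebra $B$ embeds in it.

Suppose there were infinitely many of these sets. By Theorem 3.2 we could choose infinitely many distinct ones with the same $b$ and with descending $u$ and $v$. They would form a strictly increasing chain of downsets of $M$, contradicting Theorem 3.2.

For the upper bound, let $\Sigma$ be the set of subformulas of the input $\Gamma\cup\{\varphi\}$, and use the calculus of Lemma 1.2. For each $c\in\Sigma$ we maintain a deterministic automaton for a language $L_c$, and a set $\Pi_c$ of patterns, such that:

- $w\Rightarrow c$ follows from $\Gamma$ for every $w\in L_c$;
- every factorization tree matches a member of $\Pi_c$ or has its word in $L_c$.

Initially $L_c$ is empty and $\Pi_c$ consists of the primitive patterns.

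In each round, search for a rule instance, initial sequents included, whose premises belong to the current languages and whose conclusion $w\Rightarrow c$ does not. If one exists, then one exists whose size is primitive recursive in the current data. Indeed, each word substituted for a sequence variable can be replaced by a shortest word that acts in the same way on all the automata.

If $w=\epsilon$, add it to $L_c$. Otherwise a tree of $w$ matches some $\pi\in\Pi_c$. With $N$ as in Lemma 3.1, add $\pi[N]$ to $L_c$ and replace $\pi$ by its $N$-refinements. Both invariants are preserved.

When no such instance remains, the languages contain all sequents provable in the calculus. So $\Gamma\vdash\varphi$ iff $\epsilon\in L_\varphi$.

Each round takes primitive recursive time. It decreases the natural sum of the $o(\Pi_c)$ and the number of $c$ with $\epsilon\notin L_c$. If $h$ is stored in unary, the integers in this ordinal are at most the size of the data. Lemma 1.3 applies. ∎

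## 4. Machines over a paperfolding background

### 4.1. Backgrounds

Let $B=\{+,-\}^2$. For $w\in B^*$, let $\tau_0(w)$ be the word of first components. For $j\ge1$, let $\tau_j(w)$ be the word of second components at the positions congruent to $2^{j-1}$ modulo $2^j$, counting positions from $1$. The *sum* of a word of signs is its number of pluses minus its number of minuses.

Define an injective morphism $\mu$ by $\mu(c,d)=(+,c)(-,d)$. Then
$$\tau_0(\mu w)\in(+-)^*\qquad\text{and}\qquad\tau_{j+1}(\mu w)=\tau_j(w).$$
Put $W_0=(-,+)(+,+)$ and $W_j=\mu^j(W_0)$. Thus $|W_j|=2^{j+1}$, $\tau_j(W_j)={-+}$, and $\tau_i(W_j)\in(+-)^*$ for $i<j$.

Fix $k\ge3$. Call $w$ *faulty* if, for some $j$, the words $\tau_0(w),\dots,\tau_{j-1}(w)$ lie in $(+-)^*$ and the sum of $\tau_j(w)$ is nonzero modulo $k$. No $W_j$ is faulty, and $\mu(w)$ is faulty iff $w$ is.

**Lemma 4.1.**

1. *Every $W_j$ is square-free.*
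2. *Let $w=uw_0\cdots w_kv$. Suppose that $w$ is faulty, or that $w=W_j$ and at least two of the $w_t$ are nonempty. Then some $uw_tv$ is faulty.*

*Proof.* (1) Suppose that $yy$ occurs in $W_j$, with $|y|$ an odd multiple of $2^i$. Then $i\le j$, and the two copies of $y$ contribute the same word of odd length to $\tau_i(W_j)$. This is impossible, because the signs in $\tau_i(W_j)$ alternate.

(2) In the faulty case let $j$ be the witnessing index. In both cases let $i\le j$ be maximal such that $2^i$ divides every $|w_t|$.

For $l\le i$, the factor $w_t$ contributes $|w_t|/2^l$ consecutive signs to $\tau_l(w)$. The word $\tau_l(uw_tv)$ results from deleting the contributions of the other $k$ factors. For $l<i$ these contributions have even length, so $\tau_l(uw_tv)\in(+-)^*$.

Suppose that no $uw_tv$ is faulty. Then every $\tau_i(uw_tv)$ has sum $0$ modulo $k$. Hence the sums $s_0,\dots,s_k$ of the contributions to $\tau_i(w)$ are congruent modulo $k$, and $\tau_i(w)$ also has sum $0$ modulo $k$. In the faulty case this forces $i<j$.

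In either case the signs of $\tau_i(w)$ alternate, so all the $s_t$ and also $s_0+s_1$ lie in $\{-1,0,1\}$. Since $k\ge3$, the $s_t$ are equal, and therefore they are zero. Thus $2^{i+1}$ divides every $|w_t|$. Maximality gives $i=j$, so $w=W_j$. As $|W_j|=2^{j+1}$, at most one $w_t$ is nonempty, a contradiction. ∎

### 4.2. The rewriting system

Let $M$ be a deterministic Turing machine with tape alphabet $\Delta$, initial state $q_0$ and halting state $q_f$. It starts on an empty tape that is infinite to the right, and never moves off the left end.

Our tape letters are the elements of $D=B\times\Delta$, and we identify $B$ with $B\times\{\text{blank}\}$. We add end markers $\triangleright,\triangleleft$ and four states $\mathsf g,\mathsf d,\mathsf g',\mathsf h$. The rules are as follows.

- *Growing.* For $a\in B$:
$$a\mathsf g\leadsto\mathsf ga,\qquad{\triangleright}\mathsf g\leadsto{\triangleright}\mathsf d,\qquad\mathsf da\leadsto\mu(a)\mathsf d,\qquad\mathsf d{\triangleleft}\leadsto\mathsf g{\triangleleft}.$$
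- *Computing.* The rules ${\triangleright}\mathsf g\leadsto{\triangleright}q_0$ and $q_f\leadsto\mathsf g'$, together with the usual rules $qa\leadsto a'q'$ and $bqa\leadsto q'ba'$ for the moves of $M$. These change only $\Delta$-components.
- *Shrinking.* For $a,a'\in D$ and $b\in B$:
$$a\mathsf g'\leadsto\mathsf g'a,\qquad{\triangleright}\mathsf g'\leadsto{\triangleright}\mathsf h,\qquad\mathsf haa'\leadsto b\mathsf h,\qquad\mathsf h{\triangleleft}\leadsto\mathsf g'{\triangleleft},$$
where the third rule requires the $B$-components of $aa'$ to spell $\mu(b)$.

Put $I={\triangleright}\mathsf gW_0{\triangleleft}$ and $F={\triangleright}\mathsf g'W_0{\triangleleft}$. Then $I\leadsto^*F$ iff $M$ halts. If $M$ halts, one doubles the tape at least once and until it is long enough, runs $M$, and halves the tape back. Conversely, the state $\mathsf g'$ is first reached only after a halting run.

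A *configuration* is a word ${\triangleright}uqv{\triangleleft}$ with $u,v\in D^*$ and $q$ a state. Write $\bar u$ for the word of $B$-components of $u$. The *background* of the configuration is $\bar u\mu(\bar v)$ if $q=\mathsf d$, is $\mu(\bar u)\bar v$ if $q=\mathsf h$, and is $\bar u\bar v$ otherwise.

**Lemma 4.2.** *If $w\leadsto w'$ and one of the two words is a configuration, then so is the other. If one of their backgrounds is faulty, so is the other. Every word that rewrites to $F$ is a square-free configuration.*

*Proof.* The first claim is clear from the rules. The two backgrounds are equal, or one is the $\mu$-image of the other. This gives the second claim.

Since $\mu$ is injective and $W_0$ is not in its image, it also shows that every word rewriting to $F$ has some $W_j$ as its background. A square in such a word cannot contain a marker or the state, as these occur only once. So it would give a square in $W_j$, contrary to Lemma 4.1. ∎

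## 5. Lower bounds for deducibility

**Theorem 5.1.** *Let $n\ge4$. Every variety of residuated lattices that contains $\mathsf{RL}+(x^n\le x)$ has an undecidable quasiequational theory.*

*Proof.* Consider the quasiequation with antecedents $\lambda\le\lambda'$, one for each rule $\lambda\leadsto\lambda'$, and conclusion $I\le F$. If $M$ halts, it holds in $\mathsf{RL}$.

Suppose that $M$ does not halt, and take $k=n-1$. Let $T$ consist of:

- the words that lack $\triangleright$, lack $\triangleleft$, or contain no state;
- the configurations with faulty background;
- the configurations reachable from $I$.

Then $I\in T$ and $F\notin T$. By Lemma 4.2, rewriting never leads out of $T$.

We show that $T$ is open for $x_0\cdots x_k\le x_0\vee\dots\vee x_k$. The first class is a union of sets $\Delta^*$, so it is open. Let $w=uw_0\cdots w_kv$ be a configuration in $T$. Its background is faulty or is some $W_j$.

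If a factor $w_t$ contains a marker or the state, then any other premise is in the first class. If at most one $w_t$ is nonempty, then $w$ is itself a premise. Otherwise $w_0\cdots w_k$ lies in one of the two tape segments, and induces a factorization of the background with at least two nonempty factors. By Lemma 4.1(2), some premise has a faulty background.

Let $K$ be the complement of $T$. By Lemma 1.1, $\mathbf W(\{K\})$ satisfies $x^n\le x$ and all the antecedents, but not $I\le F$. ∎

The next reduction is the analogue for weakening of one in [GGRS25, Ch. 9].

**Proposition 5.2.** *Deducibility is $\mathbf F_{\omega^\omega}$-hard in every logic $\mathbf L$ between **FL** and $\mathbf{FL_w}$.*

*Proof.* It is $\mathbf F_{\omega^\omega}$-hard in $\mathbf{FL_w}$ [GR24]. Given $\Gamma$ and $\varphi$, let $\Gamma'$ consist of $\Gamma$ and the formulas $\psi\backslash1$ and $0\backslash\psi$, for all subformulas $\psi$ of the input. The added formulas are theorems of $\mathbf{FL_w}$. By Lemma 1.2, they suffice to simulate in **FL** all the weakenings needed in a deduction. So $\Gamma\vdash_{\mathbf{FL_w}}\varphi$ iff $\Gamma'\vdash_{\mathbf L}\varphi$. ∎

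## 6. Lower bounds for provability

### 6.1. Reusing an assumption without contraction

Let $R$ be a set of non-integral simple equations and let $\mathcal V=\mathsf{RL}+R$. Call $R$ *duplicating* if there is a closed language that contains, for some equation of $R$, all its joinands without repeated variables but not its left-hand side.

**Lemma 6.1.** *Let $R$ be duplicating. From formulas $\gamma,\varphi$ one can compute in polynomial time a formula $\Phi$ such that:*

1. *if $\mathcal V\models\gamma^N\le\varphi$ for some $N$, then $\mathcal V\models1\le\Phi$;*
2. *if some valuation in an algebra of $\mathcal V$ has $1\le\gamma$ and $1\not\le\varphi$, then $\mathcal V\not\models1\le\Phi$.*

*Proof.* Take the equation in the definition, with variables $X=\{x_1,\dots,x_n\}$. Starting from its joinands without repeated variables, add the other joinands one at a time, until the least closed language containing them contains $x_1\cdots x_n$.

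In any algebra of $\mathcal V$, the words lying below a given element form a closed language. So we obtain an inequality
$$x_1\cdots x_n\le t\vee t_1\vee\dots\vee t_r\qquad(r\ge0) \tag{5}$$
valid in $\mathcal V$, in which $t$ repeats a variable $x$. We also obtain a closed language $G\subseteq X^*$ that contains $t_1,\dots,t_r$ but not $x_1\cdots x_n$.

Write $x_1\cdots x_n=axb$ and $t=t_0yy'$, where both $y$ and $y'$ begin with $x$. Let $g_0,s,z$ be new variables. We may assume that neither they nor the $x_i$ occur in $\gamma$ or $\varphi$. Define
$$g=g_0\vee t_1\vee\dots\vee t_r,\qquad e=(a\backslash g/(xb))\wedge1,$$
$$d=(e\vee z)\wedge y,\qquad\psi=((s\varphi)/s)\wedge1,$$
$$p=1\wedge\big((1\vee z)/y\big)\wedge\big(t_0\backslash g/(dy')\big)\wedge\big((s\gamma)/s\big)\wedge(e/\psi),\qquad\Phi=p^3\backslash e .$$

(1) From $ps\le s\gamma$ we get $p^Ns\le s\gamma^N\le s\varphi$. So $p^N\le\psi$ and $p^{N+1}\le e$. As $p\le1$, it remains to show that $p^{k+1}\le e$ implies $p^k\le e$ for $k\ge3$.

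The assumption gives $p^{2k-2}\le e$, and hence
$$p^{k-1}yp^k\le p^{k-2}(1\vee z)p^k\le e\vee z.$$
Also $p^{k-1}yp^k\le y$, so $p^{k-1}yp^k\le d$. Therefore $t_0p^kyp^ky'\le t_0\,p\,d\,y'\le g$.

Substitute $p^kx$ for $x$ in (5), and discard unwanted copies of $p$ on the right. This yields
$$ap^kxb\le t_0p^kyp^ky'\vee t_1\vee\dots\vee t_r\le g,$$
and so $p^k\le e$.

(2) Work over the alphabet $X\cup\{z\}$, and let $Z$ be the set of words containing $z$. The language $Z$ is closed. By non-integrality, so are $G$, $\{\epsilon\}$ and $X^*$. In $\mathbf C=\mathbf W(\{G,\{\epsilon\},X^*,Z\})$, interpret the letters as in Lemma 1.1 and $g_0$ as $G$.

Then $g=G$ and $1=\{\epsilon\}$. Since $axb\notin G$, we have $e=\varnothing$. Hence $d\subseteq Z\cap X^*=\varnothing$. Moreover $y\le1\vee z$: only $Z$ can contain $uzv$, and $uv\in Z$ implies $uyv\in Z$. So the second and third conjuncts of $p$ are above $1$ in $\mathbf C$.

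Let $\mathbf A\in\mathcal V$ carry the given valuation. We glue the two algebras, in the spirit of the proof of the disjunction property in [HT11]. Put
$$S=\{(u,c)\in A\times C:\ 1\le u\text{ or }c=\varnothing\}.$$
This set contains the unit and is closed under $\wedge$, $\vee$ and multiplication. Each $(u,c)\in A\times C$ has a greatest element of $S$ below it, namely $(u,c)$ if $1\le u$ and $(u,\varnothing)$ otherwise. Hence $S$ is a residuated lattice satisfying $R$. Its first projection is a homomorphism, and $c\mapsto(1,c)$ embeds $\mathbf C$ in it.

Give each variable of $\gamma$ and $\varphi$ the value $(u,\varnothing)$, where $u$ is its value in $\mathbf A$. Put $s=(1,\varnothing)$, and evaluate the remaining variables in the copy of $\mathbf C$.

Then $s\le s\gamma$. The first coordinate of $\psi$ is $\varphi\wedge1<1$, so $\psi\le(1,\varnothing)=e$. All conjuncts of $p$ are thus above $1$. So $p=1\not\le e$, and $\Phi$ fails. ∎

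### 6.2. Keeping the assumptions at the head

Without exchange, $\gamma\vdash\varphi$ does not in general give $\gamma^N\le\varphi$, since the copies of $\gamma$ may be needed at different places. We split the head of the machine into two letters and keep all the copies between them.

Following [GGRS25], a simple equation is *hereditarily square* if, after deleting any set of variables, either its left-hand side is a joinand or some joinand contains a nonempty square. Such an equation is non-integral. Every language of square-free words is closed for it: in each instance, either the conclusion is a premise or some premise contains a square.

**Lemma 6.2.** *From $M$ one can compute formulas $\gamma,\varphi$ with the following properties. If $M$ halts, then $\mathsf{RL}\models\gamma^N\le\varphi$ for some $N$. Otherwise, $1\le\gamma$ and $1\not\le\varphi$ under a valuation in an algebra that satisfies all hereditarily square equations.*

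*Proof.* Each rule of Section 4.2 has the form $\iota\colon lqr\leadsto l'q'r'$, where $q,q'$ are states. For each state $q$ and rule $\iota$, take *left letters* $q^L,\iota^L$ and *right letters* $q^R,\iota^R$. Replace $\iota$ by four *moves*, each with a *partner*:

| move | partner |
|---|---|
| $lq^L\mapsto\iota^L$ | $q^R$ |
| $q^Rr\mapsto\iota^Rr'$ | $\iota^L$ |
| $\iota^L\mapsto l'q'^L$ | $\iota^R$ |
| $\iota^R\mapsto q'^R$ | $q'^L$ |

Performed in order, they turn $lq^Lq^Rr$ into $l'q'^Lq'^Rr'$, and each acts next to its partner. Write $w^\circ$ for a configuration $w$ with its state $q$ replaced by $q^Lq^R$.

For each left or right letter $\beta$ take a *test letter* $z_\beta$, and take one more variable $o$. Let $\hat w$ result from replacing each tape letter or end marker $a$ in $w$ by $a\wedge(o\backslash o)\wedge(o/o)$. Then $\hat u\,o\,\hat v\le o$ for all words $u,v$ in tape letters and markers.

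Let $\gamma$ be the meet of $1$ and the following formulas, for all moves $\lambda\mapsto\lambda'$ with partner $\beta$:

- $\hat\lambda\backslash(\hat\lambda'\vee z_\beta)$ and $z_\beta\backslash o/\beta$, if $\beta$ is a right letter;
- $(\hat\lambda'\vee z_\beta)/\hat\lambda$ and $\beta\backslash o/z_\beta$, if $\beta$ is a left letter.

Let $\varphi=(\hat\triangleright\,\mathsf g^L)\backslash(\widehat{F^\circ}\vee o)/(\mathsf g^R\,\hat W_0\,\hat\triangleleft)$.

For a move whose partner is a right letter, and for $N\ge1$, we have
$$\hat u\hat\lambda\gamma^{N+1}\beta\hat v\ \le\ \hat u\hat\lambda'\gamma^N\beta\hat v\ \vee\ \hat uz_\beta\gamma^N\beta\hat v\ \le\ \hat u\hat\lambda'\gamma^N\beta\hat v\ \vee\ o .$$
The other moves are symmetric. So if $I$ rewrites to $F$ in $t$ steps, then $\gamma^{4t+1}\le\varphi$.

Now suppose that $M$ does not halt. Let $K$ consist of the following words, where $\iota\colon lqr\leadsto l'q'r'$ ranges over the rules:

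- $w^\circ$, whenever $w\leadsto^*F$;
- $uq'^L\iota^Rv$, whenever $uq'v\leadsto^*F$;
- $u\iota^L\iota^Rv$, whenever $ul'q'v\leadsto^*F$;
- $u\iota^Lq^Rrv$, whenever $ul'q'r'v\leadsto^*F$.

Each has exactly one left letter and one right letter. Each is square-free by Lemma 4.2; in the last case, note that $ulqrv\leadsto^*F$. Reading the four moves in reverse order shows that, for a move $\lambda\mapsto\lambda'$,
$$\text{if }u\lambda'v\in K\text{ contains the partner, then }u\lambda v\in K. \tag{6}$$

Let $T_1$ be the set of words outside $K$ that have no test letters. Let $T_2$ be the set of words that do not contain both $\beta$ and $z_\beta$ for any $\beta$, and that have no left letter or no right letter.

For hereditarily square equations, $T_1$ is open because $K$ is closed and premises contain no new letters. The set $T_2$ is open because it is a union of sets $\Delta^*$. Put $T=T_1\cup T_2$, and let $L$ be its complement. In $\mathbf W(\{L\})$ interpret $o$ as the least element, so that $\hat w$ and $w$ have the same value.

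No word of $T$ contains both $\beta$ and $z_\beta$. Hence $z_\beta\beta\le o$ and $\beta z_\beta\le o$.

To verify $\lambda\le\lambda'\vee z_\beta$, let $u\lambda v\in T$ and assume, by symmetry, that $\beta$ is a right letter. We must show that $u\lambda'v$ or $uz_\beta v$ is in $T$.

- If $u\lambda v\in T_2$, then it has no right letter, and $uz_\beta v\in T_2$.
- If $u\lambda v\in T_1$ and $u\lambda'v\notin K$, then $u\lambda'v\in T_1$.
- If $u\lambda v\in T_1$ and $u\lambda'v\in K$, then $uv$ has no left letter. By (6) it does not contain $\beta$. So $uz_\beta v\in T_2$.

Thus $1\le\gamma$. Finally $I^\circ\in T_1$ and $F^\circ\notin T$, so $1\not\le\varphi$. ∎

**Theorem 6.3.** *Every proper subvariety of $\mathsf{RL}$ axiomatized by hereditarily square simple equations has an undecidable equational theory.*

*Proof.* Since the variety is proper, some axiom does not have its left-hand side among its joinands. Its joinands without repeated variables are square-free, so they form a closed language. The set of axioms is therefore duplicating. By Lemmas 6.1 and 6.2, the variety satisfies $1\le\Phi$ iff $M$ halts. ∎

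### 6.3. Tight bounds with weak exchange

A *weak exchange* axiom is either commutativity or an equation
$$xy_1x\cdots y_kx=x^{a_0}y_1x^{a_1}\cdots y_kx^{a_k}$$
with $\sum a_i=k+1$ and some $a_i=0$. For commutative knotted weakening, [GGRS25] identified a gap in a PSPACE claim of [HT11], and asked whether provability is primitive recursive. It is not.

**Corollary 6.4.** *Let $n\ge1$, $m\ge2$ and $n\ne m$. Provability in the extension of **FL** by $x^n\le x^m$ and any weak exchange axiom is Ackermann-complete.*

*Proof.* The upper bound is proved in [GGRS25, Chs. 4–6].

The linearizations of a weak exchange axiom have a permutation of the left-hand side among their joinands. Hence the words without repeated letters and of length less than $n$ form a closed language for all the axioms. So the axioms are duplicating.

For $x\le1$, weak exchange implies
$$x^{k+1}yzx^{k+1}\le xyxzx. \tag{7}$$
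If $a_i=0$ with $0<i<k$, put $y_i=y$, $y_{i+1}=z$ and the other $y_j$ equal to $1$. If $a_0=0$, use the instance $xzx^k=zx^{k+1}$. The case $a_k=0$ is symmetric, and for commutativity take $k=1$.

Chapters 8–10 of [GGRS25] provide a class of machines with an Ackermann-hard termination problem. Each machine gives finitely many inequalities $l\le\bigvee_j r_j$ between words, and two letters $q,q_f$. If it terminates, these inequalities rewrite $q$ to a join of copies of $q_f$. Otherwise they hold, and $q\le q_f$ fails, in a commutative algebra satisfying $x^n\le x^m$.

Let $\delta$ be the meet of $1$ and all the formulas $l\backslash\bigvee_j r_j$. By (7) with $x=\delta^N$ and $N\ge1$,
$$\delta^{(k+1)N}ulv\,\delta^{(k+1)N}\le\bigvee_j\delta^Nur_jv\,\delta^N .$$
So termination gives $\delta^Nq\delta^N\le q_f$ for some $N$.

Put $\gamma=\delta\wedge((q\delta)/q)$ and $\varphi=q_f/q$. Then $\gamma^{2N}q\le\delta^Nq\delta^N$, so termination gives $\gamma^{2N}\le\varphi$. Non-termination gives a model with $1\le\gamma$ and $1\not\le\varphi$. Apply Lemma 6.1. ∎

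## 7. Conclusion

### 7.1. A summary of results

*Proof of the Main Theorem.* Suppose that some $m_i\ge2$. The linearization of $\varepsilon$ has the joinand $x_j^{m_i}$ for every $j$, so it is hereditarily square. It defines a proper subvariety because no joinand has length $n$. By Theorem 6.3, provability is undecidable, and hence so is deducibility.

Suppose that all $m_i\le1$. Provability is PSPACE-complete by [HT11]; see also [GGRS25, Ch. 11].

The inequalities $x^n\le1$, $x^2\le x$ and $x^3\le x$ follow from integrality and imply $x^3\le x$. For them, deducibility is $\mathbf F_{\omega^\omega}$-complete by Theorem 3.3 and Proposition 5.2.

For $x^n\le x$ with $n\ge4$, deducibility is undecidable by Theorem 5.1. The remaining inequality $x^n\le x\vee1$ follows from $x^{n+3}\le x$, by substituting $x\vee1$ for $x$. So Theorem 5.1 covers it too. ∎

| Axiom added to **FL** | Provability | Deducibility |
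|---|---|---|
| $x^n\le1$ | PSPACE-complete [HT11] | $\mathbf F_{\omega^\omega}$-complete [GR24] |
| $x^2\le x$ | PSPACE-complete [HT11] | $\mathbf F_{\omega^\omega}$-complete (new; decidability in [Hor17]) |
| $x^3\le x$ | PSPACE-complete [HT11] | $\mathbf F_{\omega^\omega}$-complete (new) |
| $x^n\le x$, $n\ge4$ | PSPACE-complete [HT11] | undecidable (new) |
| $x^n\le x\vee1$, $n\ge2$ | PSPACE-complete [HT11] | undecidable (new) |
| $x^n\le x^m$, $n>m\ge2$ | undecidable (new) | undecidable [Hor15] |
| $x^n\le x^m$, $n<m$ | undecidable [CH16] | undecidable [Hor15] |

For the logics of the Main Theorem, deducibility is therefore decidable exactly when finitely generated submonoids of their algebras are dually well-quasi-ordered, and exactly when the finite embeddability property holds.

### 7.2. Rules beyond this classification

The Main Theorem concerns a single inequality. Theorems 3.3, 5.1 and 6.3 cover many sets of inequalities, but not all. A full classification of such sets would include the identities $x^n=x$, which are tied to the Burnside problem [GR52].

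**Open problem.** Which finite sets of one-variable $\{\vee,\cdot,1\}$-inequalities give extensions of **FL** with decidable deducibility?

## References

- [BGR26] A. R. Balasubramanian, V. Greati and R. Ramanayake, *Hypersequent calculi have Ackermannian complexity*, arXiv:2602.19229, 2026.
- [BvA02] W. J. Blok and C. J. van Alten, *The finite embeddability property for residuated lattices, pocrims and BCK-algebras*, Algebra Universalis 48 (2002), 253–271.
- [CH16] K. Chvalovský and R. Horčík, *Full Lambek calculus with contraction is undecidable*, J. Symbolic Logic 81 (2016), 524–540.
- [Dea65] R. A. Dean, *A sequence without repeats on $x,x^{-1},y,y^{-1}$*, Amer. Math. Monthly 72 (1965), 383–385.
- [GGRS25] N. Galatos, V. Greati, R. Ramanayake and G. St. John, *Complexities of well-quasi-ordered substructural logics*, arXiv:2504.21674, 2025.
- [GJ13] N. Galatos and P. Jipsen, *Residuated frames with applications to decidability*, Trans. Amer. Math. Soc. 365 (2013), 1219–1249.
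- [GJKO07] N. Galatos, P. Jipsen, T. Kowalski and H. Ono, *Residuated lattices: an algebraic glimpse at substructural logics*, Elsevier, 2007.
- [GR24] V. Greati and R. Ramanayake, *Deducibility in the full Lambek calculus with weakening is HAck-complete*, Advances in Modal Logic 2024, 401–422.
- [GR52] J. A. Green and D. Rees, *On semi-groups in which $x^r=x$*, Proc. Cambridge Philos. Soc. 48 (1952), 35–40.
- [Hor15] R. Horčík, *Word problem for knotted residuated lattices*, J. Pure Appl. Algebra 219 (2015), 1548–1563.
- [Hor17] R. Horčík, *On square-increasing ordered monoids and idempotent semirings*, Semigroup Forum 94 (2017), 297–313.
- [HOS94] R. Hori, H. Ono and H. Schellinx, *Extending intuitionistic linear logic with knotted structural rules*, Notre Dame J. Formal Logic 35 (1994), 219–242.
- [HT11] R. Horčík and K. Terui, *Disjunction property and complexity of substructural logics*, Theoret. Comput. Sci. 412 (2011), 3992–4006.
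- [Kun05] M. Kunc, *Regular solutions of language inequalities and well quasi-orders*, Theoret. Comput. Sci. 348 (2005), 277–293.
- [LMSS92] P. Lincoln, J. Mitchell, A. Scedrov and N. Shankar, *Decision problems for propositional linear logic*, Ann. Pure Appl. Logic 56 (1992), 239–311.
- [Sch14] S. Schmitz, *Complexity bounds for ordinal-based termination*, Reachability Problems 2014, LNCS 8762, 1–19.
- [Sch16] S. Schmitz, *Complexity hierarchies beyond elementary*, ACM Trans. Comput. Theory 8 (2016), no. 1.
- [Sim90] I. Simon, *Factorization forests of finite height*, Theoret. Comput. Sci. 72 (1990), 65–94.
- [Urq99] A. Urquhart, *The complexity of decision procedures in relevance logic II*, J. Symbolic Logic 64 (1999), 1774–1802.
- [vA05] C. J. van Alten, *The finite model property for knotted extensions of propositional linear logic*, J. Symbolic Logic 70 (2005), 84–98.
- [Zim82] A. I. Zimin, *Blocking sets of terms*, Mat. Sb. 119 (1982), 363–375.
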